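# Threshold for Nonlocal Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

**Two critical systems that never interact can break a symmetry in a correlated way when their environments are entangled. For Kerr resonators in a two-mode squeezed bath, an approximate theory has predicted that any amount of squeezing locks the two order parameters. Here we determine when locking occurs. We first prove that, for arbitrary parity-symmetric systems, squeezing $r$ cannot correlate the signs of the order parameters by more than $\tanh 2r$. We then derive the critical steady state from the full master equation and solve its symmetry-broken limit for all $r$. The resonators select the same well with probability $1/(1+\operatorname{erf}\sqrt z)$, where $z$ is the activation barrier times $e^{-4r}$. At fixed squeezing, the correlation therefore vanishes as the effective size $N$ grows. A locked phase does exist, beyond a sharp threshold $r\simeq\frac16\ln N$. Entangled baths sustain it with a barrier of order $N^{2/3}$, whereas separable, locally thermal Gaussian baths are limited to order $N^{1/2}$.**

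The steady state of a driven open system can change nonanalytically with a control parameter [1]. The two-photon-driven Kerr resonator is a minimal example, and its transitions have been observed in superconducting circuits [2]. Near threshold, its fluctuations are governed by one slow quadrature moving in a quartic potential [3]. In a separate line of research, two-mode squeezed radiation has been studied as a reservoir that entangles distant qubits [4,5].

Coppo *et al.* [6] recently joined these subjects by placing two remote Kerr resonators in a two-mode squeezed bath. With two successive adiabatic eliminations they obtained an approximate steady state. It predicts that the resonators share one full bit of information above threshold, for any nonzero squeezing. The second elimination has no error estimate, however, and their finite-size simulations show correlations that collapse above threshold. Classical double wells synchronize under identical noise [7], but a squeezed bath never supplies identical noise. Whether a nonlocally ordered phase exists has thus remained unsettled.

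In this work we settle the question in the critical scaling regime. An exact bound first excludes perfect locking at fixed squeezing. A sum rule then justifies the first elimination of Ref. [6] and removes its restriction to large detuning. Finally, we replace the second elimination by an asymptotically exact solution. This solution locates the locked phase and quantifies the advantage given by entanglement.

## I. General framework

Consider two systems $a$ and $b$, each with a parity symmetry and a parity-odd order parameter. As in Ref. [6], we take the quadratures $\hat p_j$ and record their signs $\hat s_j=\operatorname{sgn}\hat p_j$. In a symmetric state, the correlation, the probability of agreement and the mutual information are

$$
C=\langle\hat s_a\hat s_b\rangle,\qquad P=\frac{1+C}{2},\qquad I=1-H_2(P),\tag{1}
$$

where $H_2$ is the binary entropy.

Each system breaks its symmetry when the barrier $R$ between its two wells, measured in units of the noise, diverges. We call the symmetry breaking *independent* if $P\to1/2$ in this limit, and *locked* if $P\to1$. A nonlocally ordered phase requires $R\to\infty$ and $P\to1$ together.

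## II. Model

Each resonator has the Hamiltonian

$$
\hat H_a=\omega\,\hat a^\dagger\hat a+\frac\lambda2\left(\hat a^{\dagger2}+\hat a^2\right)+\epsilon\,\hat a^{\dagger2}\hat a^2,\qquad\omega,\epsilon>0.\tag{2}
$$

The joint state obeys the master equation of Ref. [6],

$$
\begin{aligned}
\partial_t\rho={}&-i[\hat H_a+\hat H_b,\rho]+\gamma\sum_{\hat o=\hat a,\hat b}\Big((n+1)\mathcal D[\hat o]+n\,\mathcal D[\hat o^\dagger]\Big)\rho\\
&+2\gamma\Big[m\big(\hat a^\dagger\rho\hat b^\dagger+\hat b^\dagger\rho\hat a^\dagger-\{\hat a^\dagger\hat b^\dagger,\rho\}\big)+\text{H.c.}\Big],
\end{aligned}\tag{3}
$$

with $\mathcal D[\hat o]\rho=2\hat o\rho\hat o^\dagger-\{\hat o^\dagger\hat o,\rho\}$. We write $\nu=n+1/2$ and allow every physical bath, $|m|^2\le n(n+1)$. The two-mode squeezed vacuum has $n=\sinh^2r$ and $m=-e^{i\phi}\sinh r\cosh r$.

The critical point is $\lambda_c=\sqrt{\omega^2+\gamma^2}$, and $\epsilon\to0$ is the thermodynamic limit. By steady state we mean any long-time limit point of the time-averaged evolution from the vacuum.

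## III. Full-quantum bound

Our first result does not depend on the form of the Hamiltonians. Let two systems start in a product of parity-symmetric states, with the baths in the two-mode squeezed vacuum. Let each local evolution conserve the combined parity of the system and its bath. Then any parity-odd observables with $\|\hat O_j\|\le1$ satisfy

$$
|\langle\hat O_a\hat O_b\rangle|\le\tanh2r\tag{4}
$$

at all times (see Methods). The constant is optimal. Two qubits in this bath relax to a state proportional to $\cosh r\,|00\rangle+\sinh r\,|11\rangle$, up to a phase [4], and this state attains it.

Equation (4) can be viewed as a parity-restricted form of the quantum maximal correlation [8]. The restriction is essential, since the photon numbers of the two baths are perfectly correlated.

The bound applies to Eq. (3) for all $\lambda$, $\omega$ and $\epsilon$. At $r=0.25$, the value used in Fig. 4(d) of Ref. [6], it gives $I<0.17$ bits. The predicted jump to one bit is therefore impossible, and locking can only emerge if $r$ grows with the system size.

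## IV. Critical theory

For $\lambda>\omega$ we define $g=\sqrt{\lambda^2-\omega^2}$ and $e^{2i\chi}=(\omega+ig)/\lambda$. In each resonator we introduce the quadratures

$$
\hat a\,e^{i\chi}=\frac{\hat u+i\hat w}{\sqrt2},\qquad \hat v=\hat w+\frac\omega\gamma\hat u.\tag{5}
$$

Up to a constant, the quadratic part of Eq. (2) becomes $\omega\hat u^2+\frac g2\{\hat u,\hat w\}$. Thus $\hat u$ is the slow quadrature, with linear growth rate $\alpha=g-\gamma$. The steady state obeys the exact sum rule

$$
(\gamma+g)\langle\hat v^2\rangle+\frac{4\epsilon\omega}{\gamma}\langle\hat n(\hat n-2\nu)\rangle=\frac{\lambda_c^2}{\gamma^2}\left(\alpha\langle\hat u^2\rangle+2\gamma\nu\right),\tag{6}
$$

where $\hat n=\hat a^\dagger\hat a$. It shows that $\hat v$ stays microscopic in the critical region, which is what controls the elimination of the fast variable.

Now let $\epsilon\to0$, keeping fixed the bath, $\omega$, $\gamma$ and the scaled distance $\mu$ from threshold, where

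$$
\mu=\frac{\lambda-\lambda_c}{\sqrt{\epsilon\omega\nu}},\qquad \ell=\left(\frac{\gamma^4\nu}{\epsilon\omega\lambda_c^2}\right)^{1/4}.\tag{7}
$$

We prove in Methods that the joint distribution of $X_j=\hat u_j/\ell$ converges to the unique stationary law of

$$
dX_j=(\mu X_j-X_j^3)\,dt+\sqrt2\,dW_j,\qquad dW_a\,dW_b=q\,dt,\tag{8}
$$

and that $C\to\langle\operatorname{sgn}X_a\operatorname{sgn}X_b\rangle$. The noise correlation is $q=-\operatorname{Re}(me^{2i\chi})/\nu$, evaluated at $\lambda_c$. For the squeezed vacuum,

$$
q=\tanh2r\,\cos(\phi+2\chi).\tag{9}
$$

For $\omega\gg\gamma$ and $\phi=0$, Eq. (8) is a rescaling of the reduced Fokker–Planck equation of Ref. [6]. Here it is obtained as a limit of the quantum model for every $\omega/\gamma>0$. We call $\phi=-2\chi$ the matched phase. Since $C$ is odd in $q$, we take $q\ge0$.

Each $X_j$ has the marginal density $\propto\exp(\mu X^2/2-X^4/4)$, whatever the value of $q$. The correlation is nondecreasing in $q$ and satisfies

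$$
0\le C\le\frac2\pi\arcsin q,\qquad\lim_{\mu\to-\infty}C=\frac2\pi\arcsin q.\tag{10}
$$

The signs are thus most strongly correlated on the *normal* side of the transition.

## V. Analytical results on symmetry breaking

Above threshold, the steady state depends on the barrier $R$ and on the ratio $\kappa$ of differential to common noise,

$$
R=\frac{\mu^2}{4}=\frac{N}{2\nu},\qquad N=\frac{(\lambda-\lambda_c)^2}{2\epsilon\omega},\qquad\kappa=\frac{1-q}{1+q}.\tag{11}
$$

The parameter $N$ is the barrier that the resonator would have in vacuum. It does not depend on the bath, and it serves as the effective system size.

Our main result is the locking law

$$
\boxed{\;\lim_{R\to\infty}\ \sup_{0\le q<1}\left|\,P-\frac{1}{1+\operatorname{erf}\sqrt z}\,\right|=0,\qquad z=\kappa R.\;}\tag{12}
$$

It gives the weights of the four symmetry-broken states for every bath: $P/2$ for each aligned state and $(1-P)/2$ for each anti-aligned one. At fixed $0<q<1$ we also obtain the rate at which correlations disappear,

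$$
\lim_{R\to\infty}\frac{\ln C}{R}=-\kappa.\tag{13}
$$

The proofs are given in Methods and in the Supplemental Information (SI).

Equation (12) has a simple interpretation. A switch between wells requires a noise fluctuation of about $\sqrt{2R}$ standard deviations. When one of two strongly correlated Gaussian variables exceeds this level, the other fails to do so with probability $\operatorname{erf}\sqrt z$, as found by Hüsler and Reiss [9]. Each switch then destroys alignment with this probability, whereas any switch from an anti-aligned state restores it. The balance reads $P\operatorname{erf}\sqrt z=1-P$.

The condition for locking is therefore $\kappa R\ll1$. The second elimination of Ref. [6] assumes only $\kappa\ll1$, which is insufficient once the barrier grows. At fixed squeezing, $C$ falls from $\frac2\pi\arcsin q$ to zero across the critical region. This is consistent with the collapse seen in the simulations of Ref. [6].

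For the squeezed vacuum with matched phase, $\kappa=e^{-4r}$ and

$$
R=\frac{N}{\cosh2r},\qquad z=\frac{Ne^{-4r}}{\cosh2r}.\tag{14}
$$

Squeezing lowers the barrier, but it lowers $z$ much faster. Setting $r=s\ln N$ and letting $N\to\infty$ gives three regimes.

| Squeezing | Barrier | Steady state |
|---|---|---|
| $0\le s<1/6$ | $R\to\infty$ | independent symmetry breaking, $I\to0$ |
| $1/6<s<1/2$ | $R\to\infty$ | locked symmetry breaking, $I\to1$ |
| $s>1/2$ | $R\to0$ | no symmetry breaking |

The first boundary is sharp. It lies at $r=\frac16\ln(2N/z)+o(1)$, has a width of order one in $r$, and has the profile (12).

Phase matching is necessary. For $\phi=0$, Eq. (9) gives $\kappa>(\lambda_c-\omega)/(\lambda_c+\omega)$ at every $r$, so $z$ diverges with $R$ and the locked phase is absent.

We can now isolate the role of entanglement. The bath of Eq. (3) is separable exactly when $\Delta=2(\nu-|m|)\ge1$ [10]. Since $\kappa\ge(1-q)/2\ge\Delta/(4\nu)$, we have

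$$
z\ge\frac{\Delta R^2}{2N}.\tag{15}
$$

Every physical bath obeys $\Delta(4\nu-\Delta)\ge1$, and hence $\Delta\ge1/(4\nu)=R/(2N)$.

Suppose we require an agreement probability of at least $P_0\in(1/2,1)$, and define $z_0$ by $\operatorname{erf}\sqrt{z_0}=1/P_0-1$. By Eqs. (12) and (15), the largest compatible barrier at large $N$ is

$$
R_{\max}\simeq
\begin{cases}
(2z_0N)^{1/2}&\text{over separable baths},\\[2pt]
(4z_0N^2)^{1/3}&\text{over all baths}.
\end{cases}\tag{16}
$$

With matched phase, the first value is attained by $|m|=n$ and the second by the squeezed vacuum. The switching time of Eq. (8) grows as $e^R$, so entanglement raises the logarithm of the lifetime of the locked states from order $N^{1/2}$ to order $N^{2/3}$.

## VI. Discussion

The nonlocally ordered phase proposed in Ref. [6] exists, but it requires a matched squeezing phase and a squeezing strength above a size-dependent threshold. The cost is modest, since the bath occupation at threshold grows only as $N^{1/3}$. The locking law can be tested with local homodyne measurements: the local histograms give $R$, and the coincidence rate of the signs gives $P$.

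The critical dynamics (8) is classical. Entanglement enters by permitting a smaller differential noise at a given local noise. Accordingly, Eq. (16) compares baths within the locally thermal family (3), and it does not cover locally squeezed inputs. The advantage is also sensitive to loss. A transmissivity $\eta<1$ gives $\Delta=1-\eta+\eta e^{-2r}$, which reduces the asymptotic gain in $R_{\max}$ to a factor $(1-\eta)^{-1/2}$.

Equation (4) holds for all parameters. Equations (10)–(16) hold for the diffusion (8), and for the quantum model when $\epsilon\to0$ is taken before $N\to\infty$. We have not derived the locking law at a fixed distance above threshold, where both quadratures take part in switching. That regime remains open.

## VII. Methods

**Parity bound.** First take finitely many pairs of bath modes, in the state $\sum_{\mathbf k}c_{\mathbf k}|\mathbf k\rangle|\mathbf k\rangle$. Here $|c_{\mathbf k}|\propto(\tanh r)^{|\mathbf k|}$, and $|\mathbf k|$ is the total photon number of one bath.

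Evolve $\hat O_a$ in the Heisenberg picture and average it over the initial state of system $a$. The result is a Hermitian operator $\hat E$ on the first bath, with $\|\hat E\|\le1$. Define $\hat F$ from $\hat O_b$ in the same way. By parity conservation, $E_{\mathbf{kl}}$ vanishes unless $j=\big||\mathbf k|-|\mathbf l|\big|$ is odd. For such pairs,

$$
\frac{2|c_{\mathbf k}c_{\mathbf l}|}{|c_{\mathbf k}|^2+|c_{\mathbf l}|^2}=\frac{2\tanh^jr}{1+\tanh^{2j}r}\le\tanh2r.
$$

The Cauchy–Schwarz inequality then gives

$$
|\langle\hat E\otimes\hat F\rangle|\le\tanh2r\sum_{\mathbf k,\mathbf l}\frac{|c_{\mathbf k}|^2+|c_{\mathbf l}|^2}{2}|E_{\mathbf{kl}}F_{\mathbf{kl}}|\le\tanh2r\,\sqrt{\langle\hat E^2\rangle\langle\hat F^2\rangle}.
$$

This proves Eq. (4), uniformly in the number of modes.

Over a time $\delta t$, the dissipator of Eq. (3) acts exactly as two local beam splitters of transmissivity $e^{-2\gamma\delta t}$, fed by a fresh squeezed pair. Beam splitters conserve parity. By the Trotter formula, the full evolution is a limit of circuits of the type just considered, so the bound carries over to it and to its time averages.

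**Sum rule.** The adjoint Liouvillian maps $\hat H_a^k$ to $-4k\gamma\hat H_a^k$ plus a polynomial of lower degree in $\hat a,\hat a^\dagger$. For $\epsilon>0$, all photon-number moments therefore stay bounded in time. Steady states thus exist and have finite moments.

Stationarity of $\langle\hat n\rangle$ and of $\langle\hat H_a\rangle$ gives, respectively,

$$
\begin{aligned}
\big\langle-\alpha\hat u^2+\omega\{\hat u,\hat w\}+(\gamma+g)\hat w^2\big\rangle&=2\gamma\nu,\\
\big\langle\omega\hat u^2+\tfrac g2\{\hat u,\hat w\}+2\epsilon\,\hat n(\hat n-2\nu)\big\rangle&=\omega\nu.
\end{aligned}
$$

Adding $2\omega/\gamma$ times the second equation to the first, and completing the square in $\hat w$, yields Eq. (6).

At fixed $\mu$ we have $\alpha=O(\epsilon^{1/2})$. Inserting $\langle\hat u^2\rangle\le2\langle\hat n\rangle+1$ and $\langle\hat n\rangle\le\langle\hat n^2\rangle^{1/2}$ in Eq. (6) gives $\epsilon\langle\hat n^2\rangle=O(1)$. It follows that

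$$
\langle\hat u^2\rangle=O(\ell^2),\qquad\langle\hat v^2\rangle=O(1),\qquad\langle\hat v^4\rangle=O(\ell^4).\tag{17}
$$

**Critical limit.** We use Echeverría's theorem [11]. It states that a probability measure is stationary for a well-posed diffusion with generator $\mathcal G$ if $\langle\mathcal GF\rangle=0$ for all smooth, compactly supported $F$.

Apply the adjoint Liouvillian to such a function $F(\hat u_a/\ell,\hat u_b/\ell)$. The result has the exact Weyl symbol

$$
\sum_j\Big[\big(\alpha u_j+\epsilon(u_j^2+w_j^2-2)w_j\big)\partial_{u_j}-\frac\epsilon4w_j\partial_{u_j}^3+\gamma\nu\,\partial_{u_j}^2\Big]F+2\gamma\nu q\,\partial_{u_a}\partial_{u_b}F.
$$

Substitute $w=v-\omega u/\gamma$ and multiply by $\ell^2/(\gamma\nu)$. Since $\alpha\simeq\lambda_c(\lambda-\lambda_c)/\gamma$, the terms without $v$ converge uniformly to the generator of Eq. (8) applied to $F$.

Every other term has the form $\ell^{-k}v^kG(X_a,X_b)$ with $k=1,2,3$, where $G$ and its derivatives are uniformly bounded. The corresponding operator is an average of the orderings $\hat v^iG\hat v^{k-i}$, and $[G,\hat v]=i\ell^{-1}\partial_XG$. By Cauchy–Schwarz and Eq. (17), these orderings have expectation $O(1)$ for $k\le2$. For $k=3$ the expectation is $O(\langle\hat v^4\rangle^{1/2}\langle\hat v^2\rangle^{1/2})=O(\ell^2)$. All such terms are therefore $O(1/\ell)$.

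By Eq. (17), the laws of $(X_a,X_b)$ are tight, and we have shown that each limit point is stationary for Eq. (8). That diffusion is confining and, since $|q|<1$, nondegenerate. Its stationary law is unique and has a density, which proves convergence of the distribution and of its sign correlation.

Finally, $\hat p=-(\sin\chi+\frac\omega\gamma\cos\chi)\hat u+\hat v\cos\chi$. By the Weyl relations and $\langle\hat v^2\rangle=O(1)$, the $\hat v$ term drops out of the characteristic function of $(\hat p_a/\ell,\hat p_b/\ell)$. The signs of $\hat p_j$ and of $\hat u_j$ thus have the same limiting correlation.

**Dependence on the noise correlation.** Start Eq. (8) at the origin. Then $\operatorname{sgn}X_j(t)=S(W_j)$ for a single $\pm1$-valued functional $S$ with zero mean. Its Wiener–Hermite expansion gives $\langle S(W_a)S(W_b)\rangle=\sum_kb_kq^k$ with $b_k\ge0$. Borell's theorem [12] bounds this correlation by $\frac2\pi\arcsin q$ for every such functional. Letting $t\to\infty$ proves monotonicity and the inequalities in Eq. (10).

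For $\mu\to-\infty$, the variables $\sqrt{|\mu|}X_j$ are tight and their generator tends to that of an Ornstein–Uhlenbeck process. The limiting law is Gaussian with correlation $q$, and its sign correlation is $\frac2\pi\arcsin q$.

**Locking law.** Set $x=X_a/\sqrt\mu$, $y=X_b/\sqrt\mu$, $D=1/(4R)$ and $V(x)=(1-x^2)^2/4$. After rescaling time, the generator is

$$
\mathcal G=L_x+L_y+2qD\,\partial_x\partial_y,\qquad L=D\partial^2-V'\partial.
$$

The marginal density is $\rho_1=e^{-V/D}/Z$, with $Z\simeq2\sqrt{\pi D}$. The joint law is invariant under $x\leftrightarrow y$ and under $(x,y)\to(-x,-y)$.

At fixed $R$, the probability $P\in[1/2,1]$ is monotone in $z$. The claimed limit is continuous and runs from $1$ to $1/2$, so pointwise convergence implies uniform convergence. We therefore fix $z>0$ and let $D\to0$ along a sequence on which $P$ tends to some $P_*$. We write $\sigma=\sqrt{1-q^2}\simeq4\sqrt{zD}$.

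*Fluctuations in the wells.* Let $t_x=(1-|x|)/\sqrt D$. On the quadrant $x,y>0$, which has mass $P/2$, the pair $(t_x,t_y)$ is tight because its marginals are. On compact sets, $\mathcal G$ tends to

$$
(\partial_{t_x}+\partial_{t_y})^2-2t_x\partial_{t_x}-2t_y\partial_{t_y}.
$$

Under this generator, $t_x-t_y$ decays deterministically. By Echeverría's theorem, the law on the quadrant thus converges to

$$
\frac{P_*}{2}\,\frac{e^{-t_x^2}}{\sqrt\pi}\,\delta(t_x-t_y).\tag{18}
$$

*Test function.* Fix a smooth nondecreasing function $\theta$, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Define $h$ and the constant $A$ by

$$
h(0)=\tfrac12,\qquad h'(x)=A\,e^{V(x)/D}\,\theta(t_x),\qquad1-h(1)=A\sqrt D.\tag{19}
$$

Laplace's method gives $A\simeq e^{-R}/\sqrt{2\pi D}$. The function $h$ solves $Lh=0$ outside the wells, since

$$
\rho_1\,Lh=(D\rho_1h')'=\frac{AD}{Z}\,\frac{d}{dx}\theta(t_x).\tag{20}
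$$

Write $h=\Phi(\xi)$, with $\Phi$ the standard normal distribution function. Then $\xi(x)$ is odd and nondecreasing. For $x\ge1$ it equals a constant $\xi_0\simeq\sqrt{2R}$.

Let $\Phi_q$ be the bivariate normal distribution function with correlation $q$, and set $\Psi=\Phi_q(\xi(x),\xi(y))$. This choice is borrowed from Mossel and Neeman's proof of Borell's theorem [13]. We have $\partial_x\Psi=h'(x)\Phi(\tau)$, where

$$
\tau=\frac{\xi(y)-q\,\xi(x)}{\sigma}=\sqrt\kappa\,\xi(x)+\frac{\xi(y)-\xi(x)}{\sigma}.\tag{21}
$$

Differentiating once more gives

$$
\mathcal G\Psi=\big[\Phi(\tau)\,Lh(x)+(x\leftrightarrow y)\big]-qD\,\varphi_q\,[\xi'(x)-\xi'(y)]^2.
$$

Here $\varphi_q=\Phi'(\xi(x))\Phi'(\tau)/\sigma$ is the bivariate normal density, which is symmetric in $x$ and $y$.

We now impose $\langle\mathcal G\Psi\rangle=0$. Using Eq. (20) and the two symmetries, we obtain the exact identity

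$$
1-2\int_0^1\!dt\,\theta'(t)\,\big\langle\Phi(\tau)\,\big|\,x=1-\sqrt D\,t\big\rangle=\frac q2\,\mathcal E,\qquad
\mathcal E=\frac ZA\big\langle\varphi_q\,[\xi'(x)-\xi'(y)]^2\big\rangle.\tag{22}
$$

*Limit of the identity.* For $x>0$ we have $1-h=A\sqrt D\,B_D(t_x)$. For any fixed $M$, the function $B_D$ converges with its derivatives on $t\le M$ to

$$
B(t)=1+\int_0^te^{s^2}\theta(s)\,ds.
$$

The function $\Lambda=-\ln(1-\Phi)$ satisfies $\Lambda'(\xi)=\xi+O(1/\xi)$ at large $\xi$, and $0<\Lambda''<1$. From $\Lambda(\xi)=\Lambda(\xi_0)-\ln B_D(t_x)$ we deduce

$$
\xi_0\,[\xi_0-\xi(x)]\to\ln B(t_x),\tag{23}
$$

uniformly on $t_x\le M$, together with the first two derivatives in $t_x$.

Since $\sqrt\kappa\,\xi_0\to\sqrt{2z}$ and $\sigma\xi_0\to\sqrt{8z}$, on the positive quadrant

$$
\tau\to\sqrt{2z}+\frac{1}{\sqrt{8z}}\ln\frac{B(t_x)}{B(t_y)}
$$

locally uniformly. On the support of Eq. (18), this equals $\sqrt{2z}$. For $y<0$ and $x$ in the positive well, $\tau\to-\infty$ uniformly.

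The density of $t_x$ on $x>0$ tends to $e^{-t_x^2}/(2\sqrt\pi)$. Dividing Eq. (18) by it shows that the integral in Eq. (22) tends to $P_*\Phi(\sqrt{2z})$. We prove in the SI that $\mathcal E\to0$. Hence $2P_*\Phi(\sqrt{2z})=1$, which is Eq. (12).

---

## SUPPLEMENTAL INFORMATION

Below, $K$ denotes constants independent of $D$ and of the cutoff $M$. The symbol $\asymp$ denotes equality up to such constants.

### A. Estimates on the test function

We show that there is a constant $M_0$ such that, for small $D$,

$$
1+\xi\ge\frac{1+x/\sqrt D}{K},\qquad\xi'\ge\frac{1-x}{K\sqrt D}\qquad\text{for }0\le x\le1-M_0\sqrt D,\tag{S1}
$$

$$
|\xi''|\le\frac{K}{D\,(1+|\xi|)}\qquad\text{for all }x.\tag{S2}
$$

Since $\xi$ is odd, it suffices to take $x\ge0$.

*Barrier top, $x\le M_0\sqrt D$.* By Eq. (19), $h(\sqrt D\,s)\to\Phi(s)$ on compact sets, together with two derivatives. Hence $\xi(\sqrt D\,s)\to s$ in the same sense, and both estimates hold.

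*Well, $x\ge1-M_0\sqrt D$.* Equation (23) gives $\xi''=O(1/(D\xi_0))$, which is Eq. (S2).

*Intermediate region.* Put $f=-V'(x)=x(1-x^2)$ and $\delta=D/f^2$. Then $\delta\le2/M_0^2$, which we make small by choosing $M_0$ large. By Eq. (19),

$$
\frac{1-h(x)}{h'(x)}=\int_0^{1-x}e^{-[V(x)-V(x+s)]/D}\,\theta(t_{x+s})\,ds+\sqrt D\,e^{-V(x)/D}.
$$

For $0\le s\le1-x$ we have

$$
V(x)-V(x+s)\ge\frac{fs}{2},\qquad|V(x)-V(x+s)-fs|\le s^2.
$$

The first inequality follows from $V(x)-V(x+s)=\frac s4(2x+s)[2-x^2-(x+s)^2]$. The second follows from $|V''|\le2$ on $[0,1]$.

For $s\le f/4$ the cutoff equals one, and the integrand differs from $e^{-fs/D}$ by at most $(s^2/D)e^{-fs/2D}$. This error integrates to $O(\delta D/f)$. The range $s>f/4$ contributes $O((D/f)e^{-1/(8\delta)})$. Since $V\ge f^2/4$, the last term is at most $(D/f)\delta^{-1/2}e^{-1/(4\delta)}$. Therefore

$$
\frac{1-h}{h'}=\frac Df\,[1+O(\delta)].\tag{S3}
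$$

It follows that

$$
1-h\asymp\frac{\sqrt D}{f}\exp\!\left[-\frac{x^2(1-x^2/2)}{2D}\right].
$$

Because $\sqrt D/x\le\sqrt D/f\le1$, we get $-\ln(1-h)\asymp x^2/D$, and so $\xi\asymp x/\sqrt D$. In particular $\xi^{-2}=O(\delta)$.

Since $h'/(1-h)=\xi'\Lambda'(\xi)$, Eq. (S3) becomes

$$
\xi\xi'=\frac fD\,[1+O(\delta)].
$$

This gives $\xi'\asymp(1-x)/\sqrt D$ and completes Eq. (S1). Differentiating $\Phi'(\xi)\xi'=Ae^{V/D}$ gives

$$
\xi''=\xi'\left(\xi\xi'-\frac fD\right)=O\!\left(\frac{\xi'}{f}\right)=O\!\left(\frac{1}{x\sqrt D}\right)=O\!\left(\frac{1}{D\xi}\right),
$$

which completes Eq. (S2).

### B. Vanishing of the remainder

The integrand of $\mathcal E$ is nonnegative and has both symmetries of the joint law. At the cost of a factor of four, we may restrict it to $0\le x\le|y|$. Fix $M\ge M_0$ and split this set at $t_x=M$.

*Region $t_x\le M$.* Here also $t_y\le M$. By Eq. (23), $\xi'$ converges uniformly to the bounded Lipschitz function $\sqrt2\,(\ln B)'(t)$. Moreover,

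$$
\frac ZA\,\varphi_q\simeq\frac{Z\sqrt D\,\xi_0}{\sigma}\,B(t_x)\,\Phi'(\tau),
$$

and the factor multiplying $\Phi'(\tau)$ is bounded at fixed $M$. For $y<0$, $\Phi'(\tau)\to0$ uniformly. For $y>0$, Eq. (18) shows that $t_x-t_y\to0$ in probability. The contribution of this region therefore tends to zero.

*Region $t_x>M$.* Here Eq. (19) gives $(Z/A)\rho_1(x)\Phi'(\xi(x))=1/\xi'(x)$. We bound the conditional average over $y$ by a supremum, so that only the known marginal is needed. The contribution is at most

$$
\int_0^{1-M\sqrt D}\frac{dx}{\sigma\,\xi'(x)}\ \sup_y\ \Phi'(\tau)\,[\xi'(x)-\xi'(y)]^2.\tag{S4}
$$

Let $\Xi=|\xi(y)-\xi(x)|$. By Eq. (21), $\Xi\le K\sigma(1+|\tau|)$. Using $\xi'\ge0$ and Eq. (S2),

$$
\xi'(x)\,|\xi'(x)-\xi'(y)|\le|\xi'(x)^2-\xi'(y)^2|\le\frac KD\left|\int_{\xi(x)}^{\xi(y)}\frac{ds}{1+|s|}\right|\le\frac{K\,\Xi\,(1+\Xi)}{D\,[1+\xi(x)]}.
$$

The Gaussian factor $\Phi'(\tau)$ absorbs all powers of $\tau$. The supremum in Eq. (S4) is thus at most $K\sigma^2/[D^2(1+\xi)^2\xi'^2]$, evaluated at $x$. By Eq. (S1), the integral (S4) is bounded by

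$$
\frac{K\sigma}{\sqrt D}\int_0^{1-M\sqrt D}\frac{dx}{(1+x/\sqrt D)^2(1-x)^3}\le K\left(\sqrt D+\frac1{M^2}\right),
$$

where we split the range at $x=1/2$ and used $\sigma=O(\sqrt D)$.

Hence $\limsup_{D\to0}\mathcal E\le K/M^2$. Letting $M\to\infty$ proves $\mathcal E\to0$.

### C. Decay at fixed squeezing

Fix $0<q<1$, and let $\psi$ be the odd solution of $L\psi=-\operatorname{sgn}x$ given by

$$
\psi'(x)=\frac{e^{V(x)/D}}{D}\int_{|x|}^\infty e^{-V(s)/D}\,ds.
$$

For $|x|\le1$ we have $\psi'\asymp D^{-1/2}e^{V/D}$. For $|x|\ge1$ we have $\psi'\le KD^{-1/2}$, because $V(|x|+s)-V(|x|)\ge s^2$ there.

These estimates give $\psi(1)=e^{R+o(R)}$ and $\langle|\psi(y)-\psi(1)\operatorname{sgn}y|\rangle=O(R)$. Stationarity of $\psi(x)\psi(y)$ then yields

$$
\psi(1)\,C=qD\,\langle\psi'(x)\psi'(y)\rangle+O(R).\tag{S5}
$$

For the upper bound we use Nelson's hypercontractive inequality [14]. It states that $\langle F(W_a)F(W_b)\rangle\le\langle|F|^{1+q}\rangle^{2/(1+q)}$ for Brownian motions with correlation $q$. We apply it to $\psi'$ at finite time and pass to the stationary limit. Since $\langle\psi'^{\,1+q}\rangle=e^{qR+o(R)}$ and $2q/(1+q)=1-\kappa$,

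$$
\langle\psi'(x)\psi'(y)\rangle\le e^{(1-\kappa)R+o(R)}.
$$

For the lower bound we use the Freidlin–Wentzell estimate [15]. It states that the diffusion stays in any fixed tube around a finite-time path with probability at least $e^{-\mathcal S-o(R)}$, where

$$
\mathcal S=\frac1{4D}\int\mathbf e^T\begin{pmatrix}1&q\\q&1\end{pmatrix}^{-1}\mathbf e\,dt,\qquad\mathbf e=\big(\dot x+V'(x),\ \dot y+V'(y)\big)^T.
$$

Since $C\ge0$, every fixed neighborhood of $(1,1)$ has stationary mass at least $1/4-o(1)$. The diagonal path $x=y$, $\dot x=V'(x)$ leads from $(1,1)$ to the origin with $\mathcal S=2R/(1+q)=(1+\kappa)R$. Finite-time paths approximate this action arbitrarily well.

By stationarity, any fixed square $|x|,|y|\le b$ therefore has mass at least $e^{-(1+\kappa)R-o(R)}$. On this square, $\psi'\ge e^{(1-2b^2)R}$ for small $D$. Letting $b\to0$ gives a lower bound with the same exponent as the upper bound.

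Thus $\langle\psi'(x)\psi'(y)\rangle=e^{(1-\kappa)R+o(R)}$. Since $\kappa<1$, this dominates the error term in Eq. (S5), and Eq. (13) follows.
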